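# Force between a test charge and a two-dimensional one-component plasma at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charge $Q$ is held at height $x$ on the axis of a hard disk of radius $R$, which contains $N$ ions of charge $q$ and a uniform background. All interactions are logarithmic. The effective potential of this model was known exactly at coupling $\Gamma=2$, and numerically for a few ions at $\Gamma=4$ and 6. We determine it rigorously for large $N$ at every $\Gamma>0$, uniformly in $x$. It is the polarization energy of a perfect conductor plus a wall term, which is fixed by the contact density of the bare disk. For $\Gamma\le2$ the wall term reduces to a single number, and at strong coupling that number tends to $1/2$. We deduce the position and height of the overcharging barrier, and the binding energy $\frac14Q^2\ln N+O(1)$. No assumption is made on the decay of correlations or on the phase of the plasma.

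## I. Introduction

A colloid can bind more counterions than neutrality requires. This overcharging is a correlation effect [1], and few models allow it to be followed beyond mean-field theory. Téllez and Trizac [2] proposed one: a test charge approaches a two-dimensional one-component plasma, confined to a disk, along the axis.

They solved the model at $\Gamma=\beta q^2=2$ and expanded the effective potential at small and large $x$. For a neutral disk and $Q/q>0$, the force is repulsive far away and attractive nearby. The change of sign was located numerically, at $x^*\simeq1.5R\sqrt{Q/q}$, and the barrier height was seen to saturate as $Q$ grows. The couplings $\Gamma=4$ and 6 were examined with at most eleven ions. The limit $\Gamma\to\infty$ was discussed under an assumption on the contact density.

Much has been learned since. At $\Gamma=2$, partition functions with a hard wall have been expanded for general radial potentials [3]. At arbitrary coupling, linear statistics are known to be Gaussian in the bulk [4–7] and across a free edge [4]. Exponential moments of a regularized logarithm have been estimated down to the microscopic scale [8]. These results leave the present problem open. The test charge induces a finite surface charge on the hard wall, and the wall then contributes at the same order as the bulk. In Ref. [8] this charge is removed by subtracting a compensating function.

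Here we treat the wall and the bulk together. For a neutral disk and every $\Gamma>0$, the mean force is

$$
F(x)\simeq\frac{R^2}{(R^2+x^2)^2}\left(Qq\,\kappa\,x-\frac{Q^2R^2}{2x}\right). \tag{1}
$$

The second term is the one expected from macroscopic electrostatics [9]. The coefficient $\kappa$ is the surface dipole of the bare disk, evaluated at the induced surface charge. The precise statements, which include charged disks, are Eqs. (27), (28) and (32).

Section II sets up the model and derives its response to a radial potential. The force law and the properties of $\kappa$ follow in Sec. III. Section IV deals with binding and overcharging, and Sec. V with what remains open.

## II. Model and general formalism

### A. Definitions

Lengths are measured in units of $(\pi n_b)^{-1/2}$, where $n_b$ is the background density. Positions are complex numbers, with $r=|z|$ and $dA=d^2z/\pi$. The disk $\mathcal D$ has background charge $-qN_b$, so that $R^2=N_b$. We put $\alpha=Q/q$ and $\sigma=N-N_b$. Throughout, $N$ is large, $\Gamma$ is fixed, and $\alpha$ and $\sigma$ are bounded.

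For a radial function $f$, let $\mathbb E_f$, or simply $\mathbb E$, be the average on $\mathcal D^N$ with weight $e^{-\Gamma H}$, where

$$
H=-\sum_{i<j}\ln|z_i-z_j|+\sum_jU(z_j),\qquad U=\frac{r^2}{2}-f. \tag{2}
$$

The microscopic charge is $\xi=\sum_j\delta_{z_j}-1_{\mathcal D}\,dA$, and we write $\xi(g)=\int g\,d\xi$. The effective potential of Ref. [2] is

$$
\beta V_{\rm eff}(x)=-\Psi(\alpha f_x),\qquad \Psi(f)=\ln\mathbb E_0\,e^{\Gamma\xi(f)},\qquad f_x=\tfrac12\ln(x^2+r^2). \tag{3}
$$

Let $n(r)$ be the mean ion density in units of $n_b$, and define

$$
\kappa[f]=\frac12-\frac2\Gamma\,[1-n(R)]. \tag{4}
$$

We denote by $\kappa_N(s)$ its value for the bare disk ($f=0$) with $N$ ions and net charge $sq$. By the sum rule of Refs. [10,11], the quadrupole moment of the neutral bare disk is $\mathbb Q_2=-\kappa_N(0)R^2$.

We call $f$ *admissible at scale* $\lambda$, with $1\le\lambda\le R$, if it is radial and smooth and

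$$
|\nabla^kf|\le A_k(\lambda+r)^{-k}\qquad(k\ge1,\ r\le2R). \tag{5}
$$

For $x\ge1$, $\alpha f_x$ is admissible at scale $\min(x,R)$. In this section $f$ is admissible. Unless stated otherwise, the constants $C$, $c>0$ and those in $O(\cdot)$ depend only on $\Gamma$, the $A_k$, and the bounds on $\alpha$ and $\sigma$.

### B. Density and potential up to the wall

We use the Lagrange polynomials of Ameur [12], together with subharmonicity, which also underlies the density bounds of Thoma [13]. Set

$$
\mathcal L_j(z)=e^{U(z_j)-U(z)}\prod_{i\ne j}\frac{z-z_i}{z_j-z_i}.
$$

Moving ion $j$ to $z$ multiplies the Boltzmann weight by $|\mathcal L_j(z)|^\Gamma$. Hence, for $h\ge0$,

$$
\mathbb E\sum_jh(z_j)|\mathcal L_j(z)|^\Gamma=n(z)\int_{\mathcal D}h\,dA. \tag{6}
$$

This remains true beyond the wall if $n$ is continued by its defining integral. That integral is $e^{-\Gamma U}$ times a positive superposition of functions $|p|^\Gamma$, with $p$ a polynomial of degree $N-1$.

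Two properties follow. First, $n(z)e^{C\Gamma|z-a|^2}$ is subharmonic, so $n(a)$ is at most $e^{C\Gamma}$ times the mean of $n$ on the unit disk centered at $a$. Second, $|z^{1-N}p(z)|^\Gamma$ is subharmonic in $1/z$, so its circular mean decreases with $r$. Thus

$$
n(r)\le n(r')\exp\left\{\Gamma\int_{r'}^r\left[\frac{N-1}{y}-U'(y)\right]dy\right\}\qquad(r'\le r). \tag{7}
$$

*Density.* Let $\mathcal N_W$ be the number of ions in a disk $W$ of center $a$ and radius 3, and let $\mathcal N_*=\max_W\mathbb E\,\mathcal N_W$. The first property for $r\le R-1$, followed by Eq. (7) with $r'=R-1$, gives $n\le e^{C\Gamma}\mathcal N_*$ for $r\le R+20$.

Suppose that $z_j\in W$ and $\rho\ge6$. The mean of $\ln|\mathcal L_j|$ on the circle $|z-z_j|=\rho$ is at least $(\mathcal N_W-1)\ln(\rho/6)-C\rho^2$. Apply Jensen's inequality on the annulus $\rho_0\le\rho\le\rho_0+1$, and then Eq. (6) with $h=1_W$:

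$$
\mathbb E\left[\mathcal N_W(\rho_0/6)^{\Gamma(\mathcal N_W-1)}\right]\le C\rho_0^2\,e^{C\Gamma\rho_0^2}\max_{|z-a|\le\rho_0+4}n(z). \tag{8}
$$

For $\rho_0=12$, the convexity of $y\,2^{\Gamma y}$ gives $\mathcal N_*2^{\Gamma\mathcal N_*}\le Ce^{C\Gamma}\mathcal N_*$. So far $C$ does not depend on $\Gamma$, and we obtain

$$
\mathcal N_*\le C(1+1/\Gamma). \tag{9}
$$

At fixed $\Gamma$ it follows that $n\le C$ and, from Eq. (8), that $\mathbb E\,\mathcal N_W^2\le C$. If $W$ is centered at the origin, larger values of $\rho_0$ show that each exponential moment of $\mathcal N_W$ stays bounded as $N\to\infty$.

*Potential.* Let $\phi(z)=\int\ln|z-w|\,d\xi(w)$. We claim that

$$
\mathbb E\,|\phi(z)-\phi(w)|^2\le C\ln^2(2+|z-w|)\qquad(z,w\in\mathcal D). \tag{10}
$$

Put $\gamma=\min(1,\Gamma)$ and fix an integer $\nu>2/\gamma$. We first construct a polynomial $P$ of degree less than $N$ such that $G=|P|e^{-U}$ satisfies

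$$
G(w)=1,\qquad G(\zeta)\le C(1+|\zeta-w|)^{-\nu}\quad\text{on }\mathcal D.
$$

If $|w|$ is bounded, a constant will do. Otherwise let $m=\lfloor|w|\rfloor$, $m'=\lfloor|w|^2\rfloor-(\nu+1)m$ and $y=\zeta/w$, and take

$$
P(\zeta)\propto y^{m'}\left(\frac{1+y+\dots+y^{m-1}}{m}\right)^{\nu}.
$$

The degree is at most $R^2-m$, which is less than $N$ once $|w|$ exceeds a constant. Let $\delta=|\zeta|-|w|$. The inequality $\ln|y|\le|y|-1$ gives $|y|^{m'}e^{U(w)-U(\zeta)}\le e^{C|\delta|-\delta^2/2}$. The modulus of the bracket is at most $Ce^{|\delta|}/(1+|\zeta-w|)$. This proves the bound on $G$.

Lagrange interpolation of $P$ at the ion positions now gives

$$
1\le\sum_jG(z_j)|\mathcal L_j(w)|. \tag{11}
$$

With $\Phi=\phi+f$, we have $|\mathcal L_j(w)|e^{\Phi(z)-\Phi(w)}=|\mathcal L_j(z)|\,|z-z_j|/|w-z_j|$. Multiplying Eq. (11) by $e^{\Phi(z)-\Phi(w)}$ and raising to the power $\gamma$, we find

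$$
e^{\gamma[\Phi(z)-\Phi(w)]}\le\sum_jG(z_j)^\gamma\left(1+\frac{|z-w|}{|z_j-w|}\right)^{\gamma}\left(1+|\mathcal L_j(z)|^\Gamma\right).
$$

By Eq. (6) and $n\le C$, the average of the right-hand side is at most $C(1+|z-w|)^\gamma$. The same holds with $z$ and $w$ exchanged. Since $|f(z)-f(w)|\le C\ln(2+|z-w|)$, Eq. (10) follows.

Three consequences will be needed.

(i) The density is bounded below: $n\ge c$ on $\mathcal D$. Indeed, the power $\gamma$ of Eq. (11), Hölder's inequality and Eq. (6) give

$$
1\le\left(\int_{\mathcal D} G^\gamma n\,dA\right)^{1-\gamma/\Gamma}\left(n(w)\int_{\mathcal D} G^\gamma dA\right)^{\gamma/\Gamma}.
$$

(ii) The mean potential $\bar\phi=\mathbb E\phi$ satisfies $|\bar\phi'|\le C$. It is radial, with bounded Laplacian and bounded oscillation on unit intervals.

(iii) If a smooth function $g$ tends to zero at infinity and $\Delta g$ has compact support, then $\int\Delta g=0$ and

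$$
\xi(g)=\frac1{2\pi}\int\Delta g(z)\,[\phi(z)-\phi(a)]\,d^2z \tag{12}
$$

for any $a$. In particular, if $g$ is supported in a disk of radius $L\ge2$ inside $\mathcal D$, and $|\nabla^2g|\le CL^{-2}$, then

$$
\mathbb E\,\xi(g)^2\le C\ln^2L. \tag{13}
$$

### C. The mean field vanishes in the bulk

Let $B$ be a disk of center $a_0$ and large radius $L\le(\lambda+|a_0|)/4$. Write $\theta B$ for its concentric dilate by a factor $\theta$, and suppose that $2B\subset\mathcal D$. Let $\psi$ be a vector field supported in $\frac12B$, with $|\nabla^k\psi|\le C_kL^{1-k}$ for $k\ge0$. We show that

$$
\left|\int\psi\cdot\nabla(\bar\phi+f)\,dA\right|\le CL^{7/4}. \tag{14}
$$

The obstacle is the mean shear stress, called anisotropy in Ref. [4], where it is controlled by expanding the free energy. We bound it instead by letting the ions slip. The underlying picture, that even a solid relaxes shear in equilibrium, is discussed in Ref. [14].

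*Two-body averages.* For a kernel $K$, smooth off the diagonal, put $d=|z-w|$ and

$$
\langle K\rangle=\mathbb E\iint_{z\ne w}K(z,w)\,d\xi(z)\,d\xi(w).
$$

Write $K=O_*(\varepsilon)$ if $|\nabla^kK|\le C\varepsilon(1+d)d^{-k}$ on $2B\times2B$ for $0\le k\le4$. Call $K$ *localized* if it is bounded, vanishes when both points lie outside $B$, and, in each variable, is harmonic outside $B$ and tends to zero at infinity. For a localized kernel,

$$
K=O_*(\varepsilon)\quad\Longrightarrow\quad|\langle K\rangle|\le C\varepsilon L^2\ln^2L. \tag{15}
$$

To prove this, split $K$ with a smooth cutoff into parts supported in $d\le1$ and in $d\ge\frac12$. The first part is bounded by $C\varepsilon$ and supported in $2B\times2B$. It contributes at most $C\varepsilon L^2$, because $\mathbb E\,\mathcal N_W^2\le C$. The second part is smooth, and harmonic outside $2B$ in each variable. Applying Eq. (12) in both variables, and then Eq. (10), bounds its contribution by

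$$
C\varepsilon\ln^2L\iint_{2B\times2B,\ d\ge1/2}\frac{1+d}{d^4}\,d^2z\,d^2w\le C\varepsilon L^2\ln^2L.
$$

*Force balance.* Regard $\psi$ as complex-valued, and let

$$
J_\psi(z,w)=\operatorname{Re}\frac{\psi(z)-\psi(w)}{z-w}.
$$

The integral of $\sum_j\operatorname{div}_j[\psi(z_j)e^{-\Gamma H}]$ over $\mathcal D^N$ vanishes. Substituting $\sum_j\delta_{z_j}=\xi+1_{\mathcal D}dA$ in this identity gives the loop equation

$$
\int\psi\cdot\nabla(\bar\phi+f)\,dA=-\tfrac12\langle J_\psi\rangle-\mathbb E\,\xi\!\left(\Gamma^{-1}\operatorname{div}\psi+\psi\cdot\nabla f\right). \tag{16}
$$

The last term is $O(\ln L)$ by Eq. (13).

Choose a cutoff $0\le\chi\le1$, equal to 1 on $\frac12B$ and supported in $\frac34B$, with $|\nabla^k\chi|\le C_kL^{-k}$. Define

$$
J_{\rm iso}(z,w)=\tfrac12\operatorname{div}\psi(z)\,\chi(w),\qquad\Theta=\frac{z-w}{\bar z-\bar w}.
$$

Taylor's formula gives

$$
J_\psi-J_{\rm iso}=\operatorname{Re}\left[\bar\partial\psi(z)\,\bar\Theta\right]+O_*(1/L). \tag{17}
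$$

Both $J_\psi$ and $J_{\rm iso}$ are localized. Moreover, by Eq. (13),

$$
2\langle J_{\rm iso}\rangle=\mathbb E[\xi(\operatorname{div}\psi)\,\xi(\chi)]-\mathbb E\,\xi(\operatorname{div}\psi)=O(\ln^2L).
$$

*Slip.* Let $\square=[-\frac12,\frac12)^2$ and $|t|\le1$. Define a map $S$ by

$$
S(\zeta_1,\zeta_2)=(\zeta_1+t\zeta_2\ \mathrm{mod}\ 1,\ \zeta_2)\quad\text{on }\square,
$$

and let it be the identity elsewhere. It is a discontinuous, area-preserving bijection. So is $S_{a,b}(z)=a+bS((z-a)/b)$, for complex $a$ and $b\neq0$. If the square $a+b\square$ lies in $\mathcal D$, moving all the ions by $S_{a,b}$ gives $\mathbb E\,e^{-\Gamma(H\circ S_{a,b}-H)}=1$. Therefore $\mathbb E(H\circ S_{a,b}-H)\ge0$.

We average this inequality with the measure $\omega\,d^2a\,d^2b/|b|^4$, where

$$
\omega(a,b)=\eta(|b|/\ell)\left\{C_0\chi(a)+4\operatorname{Im}\left[\bar\partial\psi(a)\,\bar b/b\right]\right\},\qquad\ell=L^{2/3}.
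$$

Here $\eta\ge0$ is smooth and supported in $[1,2]$, with $\int\eta(|b|)\,d^2b/|b|^2=1$. The constant $C_0$ is large enough to make $\omega\ge0$. All the squares involved lie in $B$.

Up to a constant, $H=-\frac12\iint_{z\ne w}\ln|z-w|\,d\xi\,d\xi-\xi(f)$, and $S_{a,b}$ preserves the background. The averaged inequality therefore reads

$$
\tfrac12\langle J_t\rangle+\mathbb E\,\xi(g_t)\le0, \tag{18}
$$

where $J_t$ and $g_t$ are the averages of $\ln(|S_{a,b}z-S_{a,b}w|/d)$ and of $f\circ S_{a,b}-f$. The kernel $J_t$ is localized. With $a=z-b\zeta$,

$$
g_t(z)=\iint_{\zeta\in\square}\omega(z-b\zeta,b)\,[f(z+bS\zeta-b\zeta)-f(z)]\,d^2\zeta\,\frac{d^2b}{|b|^2}.
$$

Thus $g_t$ is supported in $B$ and $|\nabla^2g_t|\le CL^{-2}$, so that $\mathbb E\,\xi(g_t)=O(\ln L)$.

For $J_t$, write $z=a+b\zeta$ and $w=a+b\zeta'$, and take $\zeta,\zeta'$ as integration variables:

$$
J_t(z,w)=\iint\Lambda(\zeta,\zeta')\ \omega\!\left(z-\zeta\frac{z-w}{\zeta-\zeta'},\ \frac{z-w}{\zeta-\zeta'}\right)\frac{d^2\zeta\,d^2\zeta'}{|\zeta-\zeta'|^2},\qquad \Lambda=\ln\frac{|S\zeta-S\zeta'|}{|\zeta-\zeta'|}. \tag{19}
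$$

The dependence on $z$ and $w$ now lies entirely in the smooth weight. Decompose

$$
\Lambda=\frac t2\,1_\square(\zeta)\operatorname{Im}\frac{\zeta-\zeta'}{\bar\zeta-\bar\zeta'}+\Lambda'.
$$

The first term contributes to $J_t$ the amount

$$
\frac t2\iint_{\zeta\in\square}\omega(z-b\zeta,b)\operatorname{Im}(\Theta\,\bar b/b)\,d^2\zeta\,\frac{d^2b}{|b|^2}=t\operatorname{Re}\left[\bar\partial\psi(z)\,\bar\Theta\right]+O_*(|t|\ell/L).
$$

Here we replaced $\omega(z-b\zeta,b)$ by $\omega(z,b)$ and integrated over $\arg b$.

The remainder satisfies, for every $\delta>0$,

$$
\iint_{\delta/2\le|\zeta-\zeta'|\le\delta}|\Lambda'|\,\frac{d^2\zeta\,d^2\zeta'}{|\zeta-\zeta'|^2}\le C\left[t^2+\delta\ln(2+1/\delta)\right]. \tag{20}
$$

To see this, note that $\square$ splits into at most three convex pieces on which $S$ is affine. We have $\Lambda'=O(t^2)$ when both points are in the same piece, and $\Lambda'=0$ when both are outside $\square$. For the other pairs and $\delta\le1$, the point $\zeta$ is within $\delta$ of the boundary of a piece, hence in a set of area $O(\delta)$. At fixed $\zeta$, the integral of $|\Lambda'|$ over $\zeta'$ is $O(\delta^2\ln(2/\delta))$, because $S$ preserves area. For $\delta\ge1$ the left-hand side is bounded, since one point lies in $\square$ and $S$ displaces points by at most 1.

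In Eq. (19) we have $\delta/2\le|\zeta-\zeta'|\le\delta$ with $\delta=d/\ell$, and $|\zeta|\le1+\delta$ wherever $\Lambda'\neq0$. The arguments $a$ and $b$ of $\omega$ are linear in $(z,w)$, with gradients $O(1+\ell/d)$ and $O(\ell/d)$. Since $\omega$ varies on the scales $L$ and $\ell$ respectively, its $k$th derivatives in $(z,w)$ are $O(d^{-k})$ for $d\le4L$. By Eq. (20), the contribution of $\Lambda'$ is then $O_*(t^2+\ell^{-1}\ln\ell)$.

Comparison with Eq. (17) gives

$$
J_t-t\,(J_\psi-J_{\rm iso})=O_*\!\left(t^2+\ell^{-1}\ln\ell+|t|\ell/L\right). \tag{21}
$$

Take $t=\pm L^{-1/3}$. Equations (15), (18) and (21) yield $|\langle J_\psi\rangle|\le CL^{5/3}\ln^3L$. With Eq. (16), this proves Eq. (14).

### D. Response to a radial potential

If $f$ and $g$ are both admissible at scale $\lambda$, then

$$
\mathbb E_f\,\xi(g)=\sigma g(R)+\frac12\int_{\mathcal D}f'g'\,dA-\frac12Rg'(R)\,\kappa[f]+O(\lambda^{-1/4}). \tag{22}
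$$

We start from Gauss's law, in the form

$$
\mathbb E\,\xi(g)=\sigma g(R)-\frac12\int_{\mathcal D}g'\bar\phi'\,dA. \tag{23}
$$

Write $\bar\phi'=(\bar\phi+f)'-f'$, and decompose $\nabla g=[g'(R)/R]\,z+\psi$. The field $\psi$ vanishes on the wall. With $\varrho=\lambda+r$, it obeys $|\nabla^k\psi|\le C_k\varrho^{-1-k}$ and $|\psi|\le C\varrho^{-2}\min(\varrho,R-r)$.

Let $L(z)=\frac1{10}\min(\varrho,1+R-r)$. Split $\psi$ by a smooth partition of unity subordinate to disks $\frac12B_i$ of bounded overlap, where $B_i$ has center $a_i$ and radius $L(a_i)$. Each piece, multiplied by $\varrho(a_i)^2$, satisfies Eq. (14). For the pieces of bounded size, which include those touching the wall, the same bound follows from $|\bar\phi'|\le C$. Summing,

$$
\left|\int_{\mathcal D}\psi\cdot\nabla(\bar\phi+f)\,dA\right|\le C\int_{\mathcal D}\varrho^{-2}L^{-1/4}\,dA\le C\lambda^{-1/4}.
$$

The dilation is treated exactly, as in Refs. [10,11]. The divergence theorem applied to $\sum_j\operatorname{div}_j(z_je^{-\Gamma H})$ gives

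$$
\mathbb E\sum_jr_j^2=\frac{N(N-1)}2+\frac2\Gamma\left[N-R^2n(R)\right]+\mathbb E\sum_jr_jf'(r_j). \tag{24}
$$

By Eq. (23) and $|\bar\phi'|\le C$, the last term equals $\int_{\mathcal D} rf'\,dA+O(R)$. Using Eq. (23) once more, for the function $r^2$, we obtain

$$
\int_{\mathcal D}r\,(\bar\phi+f)'\,dA=R^2\kappa[f]+O(R).
$$

Since $g'(R)/R=O(R^{-2})$, Eq. (22) follows.

*Free energy.* We integrate the relation $\partial_\tau\Psi(f+\tau g)=\Gamma\,\mathbb E_{f+\tau g}\,\xi(g)$ along two segments. Let $f_\circ=r^2/(2R^2)$.

The first segment goes from $0$ to $Rf'(R)f_\circ$. The potential $sf_\circ$ only changes the background density. After rescaling, the system is the bare disk of net charge $(\sigma+s)q$, so $\kappa[sf_\circ]=\kappa_N(\sigma+s)+O(R^{-2})$.

The second segment goes from $Rf'(R)f_\circ$ to $f$. Its direction has zero derivative at the wall, so $\kappa$ drops out of Eq. (22). The result is

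$$
\frac{\Psi(f)}\Gamma=\sigma f(R)+\frac14\int_{\mathcal D}f'^2\,dA-\frac12\int_0^{Rf'(R)}\kappa_N(\sigma+s)\,ds+O(\lambda^{-1/4}). \tag{25}
$$

*Contact density.* The wall feels $f$ only through the induced surface charge:

$$
\kappa[f]=\kappa_N\big(\sigma+Rf'(R)\big)+O(\lambda^{-1/8}). \tag{26}
$$

Indeed, let $Y(\tau)=\Psi(f+\tau f_\circ)$. By Eq. (22), $Y'$ is bounded for $|\tau|\le2$. A variance is bounded by exponential moments, so for $|\tau|\le1$,

$$
0\le Y''(\tau)\le e^{Y(\tau+1)-Y(\tau)}+e^{Y(\tau-1)-Y(\tau)}\le C.
$$

Compare $Y'(0)$, given by Eq. (22), with $[Y(\tau)-Y(0)]/\tau$, given by Eq. (25). With $s_0=\sigma+Rf'(R)$, we find

$$
\kappa[f]=\frac1\tau\int_0^\tau\kappa_N(s_0+s)\,ds+O\!\left(\tau+\lambda^{-1/4}/\tau\right).
$$

The same formula holds for the potential $Rf'(R)f_\circ$, which has the same $s_0$. Subtracting the two and taking $\tau=\lambda^{-1/8}$ gives Eq. (26).

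## III. Long distance behavior

### A. General results at arbitrary couplings

Set

$$
u=\frac{R^2}{R^2+x^2},\qquad\lambda=\min(x,R).
$$

For $f=\alpha f_x$ we have $Rf'(R)=\alpha u$, so the test charge pushes a charge $Qu$ to the wall. Equation (25) gives our main result. For every $\Gamma>0$, uniformly in $x\ge1$,

$$
\boxed{\begin{aligned}V_{\rm eff}(x)={}&-\frac{Qq\sigma}2\ln(R^2+x^2)-\frac{Q^2}4\left[\ln\left(1+\frac{R^2}{x^2}\right)-u\right]\\&+\frac{q^2}2\int_0^{\alpha u}\kappa_N(\sigma+s)\,ds+O(q^2\lambda^{-1/4}).\end{aligned}} \tag{27}
$$

The force is $F=-V_{\rm eff}'=Qq\,\mathbb E_{\alpha f_x}\xi(\partial_xf_x)$, and can be estimated directly. The function $g=x^2/[u(x^2+r^2)]$ is admissible at scale $\lambda$. It satisfies $g(R)=(1-u)/u$, $Rg'(R)=-2(1-u)$ and $\int_{\mathcal D} f_x'g'\,dA=-u$. Equations (22) and (26) then give, again uniformly in $x\geq1$,

$$
\boxed{\frac{xF(x)}{q^2}=\alpha\sigma(1-u)+u\left[\alpha(1-u)\,\kappa_N(\sigma+\alpha u)-\frac{\alpha^2u}2+O(\lambda^{-1/8})\right].} \tag{28}
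$$

For $\sigma=0$ this is Eq. (1). The error carries the factor $u$, so the formula remains accurate in the $x^{-3}$ tail. To this order, the temperature enters only through $\kappa_N$.

The function $\kappa_N$ is bounded, and asymptotically nonincreasing. That is, uniformly on bounded intervals,

$$
\kappa_N(s')\le\kappa_N(s)+o(1)\qquad(s<s'). \tag{29}
$$

To show this, take $\sigma=0$ and $g=\delta\,h((r/R-1)/\delta)$, where $h$ is smooth and supported in $[-1,1]$, with $h'(0)=1$. For fixed small $\delta$, $g$ is admissible at scale $R$, with $Rg'(R)=1$ and $\int_{\mathcal D} g'^2dA\le C\delta$. By Eqs. (22) and (26),

$$
\mathbb E_{sg}\,\xi(g)=-\tfrac12\kappa_N(s)+O(\delta)+o(1).
$$

The left-hand side is nondecreasing in $s$, its derivative being $\Gamma$ times a variance. Letting $N\to\infty$ and then $\delta\to0$ proves Eq. (29).

### B. Results at $\Gamma\le2$

In this range the opposite inequality also holds, so that

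$$
\kappa_N(s)=\kappa_N(0)+o(1) \tag{30}
$$

uniformly for bounded $s$. The whole force law then depends on a single number.

We use a theorem of Berndtsson [15, Theorem 1.1]. Let $\Omega$ be a pseudoconvex domain in $\mathbb C_t\times\mathbb C^N_y$, and let $\varphi$ be plurisubharmonic on $\Omega$. Let $K_t$ be the Bergman kernel of the slice $\Omega_t$ with weight $e^{-\varphi}$. Then $\ln K_t(y,y)$ is plurisubharmonic or identically $-\infty$. This kind of convexity was applied to the plasma at $\Gamma\le2$ by Berman [16].

Let $\mathcal Z(R)$ be the partition function of Eq. (2), with $f=0$ and $N$ fixed. Take as coordinates the elementary symmetric polynomials $y_1,\dots,y_N$ of the $z_j$. The real Jacobian is $\prod_{i<j}|z_i-z_j|^2$. Up to a constant factor, therefore,

$$
\mathcal Z(|e^t|)=\int_{\Omega_t}e^{-\varphi}\,d^{2N}y,\qquad\varphi=\frac\Gamma2\sum_j|z_j|^2+(2-\Gamma)\sum_{i<j}\ln|z_i-z_j|,
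$$

with $\Omega=\{|e^{-t}|\max_j|z_j|<1\}$.

The functions $\sum_j|z_j|^2$ and $|e^{-t}|\max_j|z_j|$ are continuous, and plurisubharmonic where the $z_j$ are distinct. They are thus plurisubharmonic everywhere, and $\Omega$ is pseudoconvex. The second sum in $\varphi$ is half the log-modulus of the discriminant, a polynomial in $y$. Hence $\varphi$ is plurisubharmonic for $\Gamma\le2$.

Both $\Omega_t$ and $\varphi$ are invariant under $y_k\mapsto e^{ik\theta}y_k$. Averaging a holomorphic function over this action gives its value at the origin, so $K_t(0,0)=1/\int_{\Omega_t}e^{-\varphi}$. By the theorem, $\ln\mathcal Z$ is concave in $\ln R$.

Now $d\ln\mathcal Z/d\ln R=2R^2n(R)$, so this quantity decreases with $R^2=N-s$. Consequently $\kappa_N(s')\ge\kappa_N(s)-O(1/N)$ for $s<s'$. Together with Eq. (29), this proves Eq. (30).

At $\Gamma=2$ the contact density tends to $\ln2$ [17], so $\kappa_N(s)\to\ln2-\frac12$. The limit $x\gg R$ of Eq. (1) then agrees with the tail found in Ref. [2].

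### C. Strong couplings

The lower bound on the density gives $\kappa_N(s)\ge\frac12-\frac2\Gamma+c$. Thus $\kappa_N$ is bounded away from zero and positive for every $\Gamma\ge4$.

For an upper bound, take $f=0$, $\Gamma\ge1$ and $R$ large. In this paragraph $C$ does not depend on $\Gamma$. Equation (7) gives $n(R)\le Cn(R-y)$ for $0\le y\le\Gamma^{-1/2}$. By Eq. (9), this layer contains at most $CR$ ions on average, and its area is of order $R\Gamma^{-1/2}$. Hence $n(R)\le C\sqrt\Gamma$, and

$$
\limsup_{N\to\infty}\left|\kappa_N(s)-\tfrac12\right|\le C\,\Gamma^{-1/2}, \tag{31}
$$

uniformly for bounded $s$. This establishes the strong-coupling law $\mathbb Q_2\sim-R^2/2$ for large disks, which rested on an assumption in Ref. [2].

## IV. Short scale features

### A. Attraction and contact value

For $1\ll x\ll R$, Eq. (28) reduces to $F\simeq-Q^2/(2x)$. This attraction is independent of the temperature, of the sign of $Q$, and of the net charge of the disk.

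It remains to treat $0\le x\le1$. Fix $\alpha>-2/\Gamma$, since $V_{\rm eff}(0)=-\infty$ otherwise. Uniformly in this range of $x$,

$$
V_{\rm eff}(x)=-\frac14\left(Q^2+2Qq\sigma\right)\ln N+O(q^2). \tag{32}
$$

The coefficient of $Q^2$ is that of Ref. [2] at $\Gamma=2$, and that of the regularized logarithm in Ref. [8].

Let $\chi$ be a smooth radial cutoff, equal to 1 for $r\le1$ and to 0 for $r\ge2$. Write $\alpha f_x=f+g$ with $g=\alpha\chi f_x$. Then $f$ is admissible at scale 1, and Eq. (25) gives

$$
\Psi(f)=\tfrac14\Gamma(\alpha^2+2\alpha\sigma)\ln N+O(1).
$$

We must show that $\Psi(f+g)-\Psi(f)=\ln\mathbb E_f\,e^{\Gamma\xi(g)}$ is bounded. A lower bound follows from Jensen's inequality and $n\le C$.

For the upper bound, let $h=\max(e^{\Gamma g}-1,0)$, whose integral is bounded because $\Gamma\alpha>-2$. Let $W$ be the disk $r\le3$. The mean value argument of Sec. II B applies to each variable of the $k$-point density. For points in $r\le2$, it bounds that density by $C^k\,\mathbb E[\mathcal N_W(\mathcal N_W-1)\cdots(\mathcal N_W-k+1)]$. Expanding the product below, we obtain

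$$
\mathbb E_f\,e^{\Gamma\xi(g)}\le C\,\mathbb E_f\prod_j[1+h(z_j)]\le C\,\mathbb E_f\left(1+C\int h\,dA\right)^{\mathcal N_W}\le C,
$$

by Eq. (8). This proves Eq. (32).

By Eqs. (27) and (32), the work needed to pull the test charge from contact to a distance of order $R$ is

$$
V^*=\tfrac14Q^2\ln N+O(q^2),
$$

for neutral and charged disks alike.

### B. Case $Q/q>0$

Take a neutral disk, and a coupling for which $\kappa_N$ is positive and bounded away from zero. This includes $\Gamma=2$ and all $\Gamma\ge4$. Equation (28) becomes

$$
\frac{xF}{Qq\,u}=(1-u)\left[\kappa_N(\alpha u)-\frac{\alpha R^2}{2x^2}\right]+O(\lambda^{-1/8}).
$$

For a large constant $x_0$ and a small constant $\epsilon$, the right-hand side is negative on $x_0\le x\le\epsilon R$. It is positive for $x\ge R/\epsilon$. In between, the first term in the bracket is nondecreasing in $x$ up to $o(1)$, by Eq. (29), and the second is strictly increasing.

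There is therefore a single barrier on the scale $R$. All zeros of $F$ beyond $x_0$ lie in an interval of length $o(R)$, and each zero $x^*$, with corresponding value $u^*$, satisfies

$$
\frac{x^*}R=\sqrt{\frac{\alpha}{2\kappa_N(\alpha u^*)}}+o(1). \tag{33}
$$

When $\kappa_N$ is asymptotically a constant $\kappa>0$, we have $u^*=2\kappa/(2\kappa+\alpha)+o(1)$. Equation (27) gives the barrier height

$$
\frac{V^\dagger}{q^2}=\frac{\alpha\kappa}2-\frac{\alpha^2}4\ln\left(1+\frac{2\kappa}\alpha\right)+o(1). \tag{34}
$$

The limiting height saturates at $\kappa^2/2$ as $\alpha$ grows.

At $\Gamma=2$, the prefactor estimated as 1.5 in Ref. [2] is thus $(2\ln2-1)^{-1/2}\simeq1.609$. The saturation value of $\beta V^\dagger$ is $(\ln2-\frac12)^2\simeq0.0373$. If $\Gamma\to\infty$ after $N\to\infty$, Eq. (31) shows that $x^*/R\to\sqrt{Q/q}$ and that Eq. (34) holds with $\kappa=\frac12$.

### C. Case $Q/q<0$

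For a neutral disk at the same couplings, the two terms in the bracket of Eq. (28) are negative, and their sum is bounded away from zero. The force is attractive for all $x\ge x_0$, and there is no barrier in this range.

## V. Conclusion and discussion

At every coupling, a large plasma disk acts on the test charge as a perfect conductor with a dipole layer on its rim. Equations (27) and (28) express this quantitatively, and Eq. (32) completes the description down to contact. The only microscopic input is the contact density of the bare disk.

Three questions about that input remain open. None affects the validity of Eqs. (27), (28) and (32).

First, we have proved that $\kappa_N(s)$ is asymptotically independent of $s$ only for $\Gamma\le2$. For larger couplings we have only Eqs. (29) and (31). Second, we have not shown that $\kappa_N$ converges as $N\to\infty$, except at $\Gamma=2$. Third, its positivity is established for $\Gamma=2$ and $\Gamma\ge4$, which covers the couplings studied in Ref. [2]. At other couplings, the conclusions of Secs. IV B and IV C are conditional on this sign.
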